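\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\adeg}{\widehat{deg}}
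\DeclareMathOperator{\avol}{\widehat{vol}}

\title[Strict concavity of the arithmetic volumes]
{A short proof of the strict concavity of the arithmetic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14G40; Secondary 11G50}

\begin{document}

\begin{abstract}
We give a short proof of Ikoma's theorem that two nef and big arithmetic
$\RR$-divisors attain equality in the Brunn-Minkowski inequality exactly when
they are proportional up to $\RR$-linear equivalence.
The proof is an induction based on the arithmetic Hodge index theorem.
We also prove the arithmetic Diskant inequality without differentiating the
volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a normal projective arithmetic variety $X$ of dimension $d+1$, with
function field $\Rat(X)$.
By an arithmetic $\RR$-divisor we mean an arithmetic $\RR$-Cartier divisor of
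$C^0$-type in the sense of Moriwaki \cite{Mo12}.
The volume of such a divisor $\oD$ is
\[
 \avol(\oD):=\limsup_{m\to\infty}
 \frac{\log\sharp\{\phi\in H^0(X,mD)\mid\|\phi\|_{\sup}\leq 1\}}
      {m^{d+1}/(d+1)!}.
\]
Yuan \cite{Yu09} established the Brunn-Minkowski inequality for $\avol$.
Adapting the geometric work of Boucksom-Favre-Jonsson \cite{BFJ}, Ikoma
\cite{Ik} obtained a Diskant inequality and used it to determine the cases of
equality for nef and big divisors.
We recall the two results under their original letters.
The positive intersection number $\langle\oD^d\rangle\oP$ is defined in
\S\ref{sec:concave}.

\begin{theoremA}[{\cite[Theorem~A]{Ik}}]
Assume $d\geq 1$.
Let $\oD$ be a big arithmetic $\RR$-divisor and $\oP$ a nef and big one.
Put $a:=\langle\oD^d\rangle\oP$ and $v:=\avol(\oP)$, and let $s$ be the
supremum of the $t\in\RR$ for which $\oD-t\oP$ is pseudo-effective.
Then
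\[
 0\leq\bigl(a^{1/d}-sv^{1/d}\bigr)^{d+1}\leq a^{1+1/d}-\avol(\oD)\,v^{1/d}.
\]
\end{theoremA}

\begin{theoremB}[{\cite[Theorem~B]{Ik}}]
For nef and big arithmetic $\RR$-divisors $\oD$ and $\oE$ on $X$, each of the
following conditions implies the others.
\begin{enumerate}
\item[\textup{(1)}]
$\avol(\oD+\oE)^{\frac1{d+1}}=\avol(\oD)^{\frac1{d+1}}+\avol(\oE)^{\frac1{d+1}}$.
\item[\textup{(2)}]
$\adeg(\oD^i\cdot\oE^{d+1-i})
 =\avol(\oD)^{\frac i{d+1}}\avol(\oE)^{\frac{d+1-i}{d+1}}$ for $1\leq i\leq d$.
\item[\textup{(3)}]
$\adeg(\oD^d\cdot\oE)=\avol(\oD)^{\frac d{d+1}}\avol(\oE)^{\frac1{d+1}}$.
\item[\textup{(4)}]
For some $\phi_1,\dots,\phi_l\in\Rat(X)^\times$ and $a_1,\dots,a_l\in\RR$,
\[
 \avol(\oD)^{-\frac1{d+1}}\,\oD-\avol(\oE)^{-\frac1{d+1}}\,\oE
 =\sum_{j=1}^l a_j\widehat{(\phi_j)}.
\]
\end{enumerate}
\end{theoremB}

Our main aim is a simpler proof of Theorem~B.
The proof in \cite{Ik} first constructs positive intersection products.
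It then differentiates the volume by means of the arithmetic Fujita
approximation and the arithmetic Siu inequality, deduces Theorem~A, and
finishes with Moriwaki's generalized Dirichlet unit theorem.
The later extension of Theorem~A to adelic divisors with base conditions
\cite{Ik2} also goes through differentiability.

Our proof of Theorem~B uses none of these steps.
After scaling, condition (2) says that $\adeg(\oD^i\cdot\oE^{d+1-i})$ is
independent of $i$.
An equality in a Khovanskii-Teissier inequality is an extremum, and its first
variation shows that this independence persists when one factor is replaced by
an ample divisor $\oH$.
Repeating the argument gives
\[
 \adeg\bigl((\oD-\oE)\cdot\oA\cdot\oH^{d-1}\bigr)=0
 \qquad\text{for every integrable }\oA.
\]
This removes the main difficulty, which is that $\oD$ and $\oE$ need not be
ample.
Suitable choices of $\oA$ then show that $\oD-\oE$ is principal.
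Apart from classical facts and the basic properties of arithmetic intersection
numbers, we quote only the arithmetic Hodge index theorem
(Theorem~\ref{thm:hodge}).
Both parts of it also underlie \cite{Ik}, the second by way of the generalized
Dirichlet unit theorem.

The idea of propagating an equality one factor at a time is not new.
It is classical for the Alexandrov-Fenchel inequality
(see \cite[\S\S 7.4, 7.6]{Sch}).
For nef classes in complex geometry, see Fu-Xiao \cite{FX}, who prove
proportionality without a Diskant inequality, and Hu-Xiao \cite{HX}.
The closest work I know is that of Li-Zheng \cite[Theorem~7.4]{LZ}, who treat
the proportionality problem for Hodge-Lefschetz modules by induction on the
weight.
In Arakelov geometry, Yuan-Zhang \cite{YZ}, following B{\l}ocki, exchange
metrics one at a time in a similar way.
The contribution here is the observation that such an induction replaces all
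the volume theory in the proof of Theorem~B, with real coefficients, continuous
Green functions and singular $X$ allowed.

The plan is as follows.
In \S\ref{sec:KT}, we state the quoted results and derive the
Khovanskii-Teissier inequalities.
In \S\ref{sec:prop}, we carry out the induction
(Proposition~\ref{prop:key}).
In \S\ref{sec:principal}, we show that numerically trivial divisors are
principal (Proposition~\ref{prop:principal}).
In \S\ref{sec:concave}, we deduce Theorem~B, and add a short independent proof
of Theorem~A.

\section{Inequalities for arithmetic intersection numbers}\label{sec:KT}

Write $H^0(X,\mathcal O_X)=O_K$ with $K$ a number field.
The morphism $\pi:X\to\Spec O_K$ has geometrically connected fibers.
We denote its fiber over a maximal ideal $\pp$ by $X_\pp$.
A \emph{model} of $X$ is a projective birational morphism $\mu:X'\to X$ with
$X'$ normal and generically smooth.
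Models exist by Hironaka's theorem.

An arithmetic $\RR$-divisor $\oD=(D,g)$ is \emph{nef} if $D$ is relatively nef,
its curvature current $c_1(\oD)$ is positive, and all algebraic points have
non-negative height.
It is \emph{integrable} if it is a difference of nef ones, \emph{big} if
$\avol(\oD)>0$, and \emph{principal} if it is an $\RR$-linear combination of
divisors $\widehat{(\phi)}=((\phi),-\log|\phi|^2)$.
On a generically smooth $X$, an \emph{ample} arithmetic divisor $\oH$ is an
ample Cartier divisor with a Green function of $C^\infty$-type such that
$c_1(\oH)$ is a K\"ahler form and $H^0(X,mH)$ is generated by sections of norm
less than one for $m\gg1$.
Such divisors exist, and they are nef and big.

We abbreviate $\adeg(\oL_0\cdots\oL_d)$ to $\oL_0\cdots\oL_d$, and use the
following standard facts (see \cite[\S\S 5, 6]{Mo12} and \cite[\S 2.1]{Mo13}).
\begin{itemize}
\item The intersection number is symmetric and multilinear on integrable
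divisors.
It is zero if one factor is principal and non-negative if all factors are nef.
For nef $\oN$, one has $\avol(\oN)=\oN^{d+1}$.
\item Pull-back to a model is injective on arithmetic $\RR$-divisors, and it
preserves nefness, volumes and intersection numbers.
(If $X_\QQ$ is singular, intersection numbers are defined on a model.)
\item If $X$ is generically smooth, then the divisors of $C^\infty$-type are
spanned by the ample ones, and so are integrable.
Hence every arithmetic $\RR$-divisor has the form
\begin{equation}\label{eq:span}
 a_1\oA_1+\dots+a_r\oA_r+(0,f),
\end{equation}
where $r\geq1$, $a_j\in\RR$, each $\oA_j$ is ample, and $f\geq0$ is a continuous
function with arbitrarily small supremum.
\end{itemize}

From here to the end of \S\ref{sec:principal}, we assume that $X$ is
generically smooth and $d\geq1$.

\begin{theorem}[Arithmetic Hodge index theorem]\label{thm:hodge}
\leavevmode
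\begin{enumerate}
\item[\textup{(1)}] \textup{(Yuan-Zhang \cite[Theorem~1.3]{YZ})}
Let $\oL,\oM,\oN_1,\dots,\oN_{d-1}$ be nef arithmetic $\QQ$-divisors that are
ample on $X_\QQ$, and let $\oF=\oL-t\oM$ with $t\in\QQ$.
If $\deg(F_\QQ\cdot N_{1,\QQ}\cdots N_{d-1,\QQ})=0$, then
$\oF^2\cdot\oN_1\cdots\oN_{d-1}\leq0$.
\item[\textup{(2)}] \textup{(Moriwaki \cite[Theorem~2.2.3]{Mo13})}
Let $\oH$ be ample and let $\oF$ be an arithmetic $\RR$-divisor of
$C^\infty$-type.
If $\deg(F_\QQ\cdot H_\QQ^{d-1})=0$ and $\oF^2\cdot\oH^{d-1}=0$, then $F_\QQ$ is
an $\RR$-linear combination of principal divisors on $X_\QQ$.
\end{enumerate}
\end{theorem}

The nef divisors in (1) are also nef in the sense of \cite{YZ}, because a
continuous semipositive metric on an ample line bundle is a uniform limit of
smooth semipositive metrics (\cite{BK}, \cite[Theorem~4.6]{Mo12}).

The Khovanskii-Teissier inequalities follow from (1) in the usual way.
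They appear in \cite[\S 2]{Ik}, and we reprove the cases that we need.

\begin{lemma}\label{lem:KT}
Let $\oL$ and $\oM$ be nef arithmetic $\RR$-divisors.
\begin{enumerate}
\item[\textup{(1)}] If $\Omega=\oN_1\cdots\oN_{d-1}$ is a formal product of nef
arithmetic $\RR$-divisors, then
$(\oL\cdot\oM\cdot\Omega)^2\geq(\oL^2\cdot\Omega)(\oM^2\cdot\Omega)$.
\item[\textup{(2)}] The numbers $m_i:=\oL^i\cdot\oM^{d+1-i}$ satisfy
$m_i^2\geq m_{i-1}m_{i+1}$ for $1\leq i\leq d$, and
$m_i\geq m_0^{1-i/k}m_k^{i/k}$ for $0<i<k\leq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity, it suffices to prove the inequalities after adding to each
divisor an arbitrarily small positive combination of fixed ample divisors.
By \eqref{eq:span}, we may therefore assume that all the divisors are
$\QQ$-divisors ample on $X_\QQ$, and that all their products are positive.

(1): Choose $t\in\QQ$ with
$\deg((L-tM)_\QQ\cdot N_{1,\QQ}\cdots N_{d-1,\QQ})=0$.
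The quadratic polynomial $x\mapsto(\oL-x\oM)^2\cdot\Omega$ has a positive
leading coefficient, and it is non-positive at $x=t$ by
Theorem~\ref{thm:hodge}~(1).
Its discriminant is thus non-negative.

(2): Taking $\Omega=\oL^{i-1}\cdot\oM^{d-i}$ in (1) shows that
$i\mapsto\log m_i$ is concave, which gives both assertions.
\end{proof}

\section{Propagation of the equality}\label{sec:prop}

\begin{lemma}\label{lem:variation}
Let $\oD$ and $\oE$ be nef, and let $\Omega$ be a product of $d-1$ nef
arithmetic $\RR$-divisors.
Suppose that
\[
 \oD^2\cdot\Omega=\oD\cdot\oE\cdot\Omega=\oE^2\cdot\Omega=c>0.
\]
Then $\oD\cdot\oA\cdot\Omega=\oE\cdot\oA\cdot\Omega$ for every integrable $\oA$.
\end{lemma}

\begin{proof}
By linearity, we may take $\oA$ nef.
For $t>0$, Lemma~\ref{lem:KT}~(1) applied to $\oD+t\oA$ and $\oE$ reads
\[
 \bigl(c+t\,\oE\cdot\oA\cdot\Omega\bigr)^2
 \geq c\,\bigl(c+2t\,\oD\cdot\oA\cdot\Omega+t^2\,\oA^2\cdot\Omega\bigr).
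\]
Cancel $c^2$, divide by $2ct$, and let $t\to0$.
We get $\oE\cdot\oA\cdot\Omega\geq\oD\cdot\oA\cdot\Omega$.
Exchanging $\oD$ and $\oE$ gives the opposite inequality.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\oD$ and $\oE$ be nef, with $\oD^i\cdot\oE^{d+1-i}=1$ for $0\leq i\leq d+1$.
Then
\[
 (\oD-\oE)\cdot\oA\cdot\oH^{d-1}=0
\]
for every integrable $\oA$ and every ample $\oH$.
\end{proposition}

\begin{proof}
Put $c_k:=\oD^{d+1-k}\cdot\oH^k$.
Since $\oD^{d+1}$ and $\oH^{d+1}$ are positive, every $c_k$ is positive by
Lemma~\ref{lem:KT}~(2).
We show by induction on $k=0,\dots,d-1$ that
\begin{equation}\label{eq:ind}
 \oD^i\cdot\oE^j\cdot\oH^k=c_k\qquad\text{whenever }i+j=d+1-k.
\end{equation}
For $k=0$, this is the hypothesis.
Assume it for some $k<d-1$, and let $i+j=d-1-k$.
Then Lemma~\ref{lem:variation} applies to $\Omega=\oD^i\cdot\oE^j\cdot\oH^k$.
With $\oA=\oH$, it yields
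\[
 \oD^{i+1}\cdot\oE^j\cdot\oH^{k+1}=\oD^i\cdot\oE^{j+1}\cdot\oH^{k+1}.
\]
Together, these equalities are \eqref{eq:ind} for $k+1$.

Finally, \eqref{eq:ind} for $k=d-1$ allows us to apply
Lemma~\ref{lem:variation} to $\Omega=\oH^{d-1}$ and any integrable $\oA$.
\end{proof}

\section{A criterion for principality}\label{sec:principal}

We use Dirichlet's unit theorem in the following form:
\emph{an arithmetic $\RR$-divisor of degree zero on $\Spec O_K$ is principal}.
Indeed, the finiteness of the class group lets us remove the finite part.
What remains is a conjugation-invariant vector in $\RR^{K(\CC)}$ with sum zero,
and the logarithms of units span the space of such vectors.

The next proof follows the pattern of Moriwaki's argument \cite{Mo96} for
integral divisors on a regular $X$.
One blow-up makes regularity unnecessary.

\begin{proposition}\label{prop:principal}
Let $\oF=(F,g)$ be an integrable arithmetic $\RR$-divisor on $X$.
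Suppose that
\[
 \mu^*\oF\cdot\oA\cdot\oH^{d-1}=0
\]
for every model $\mu:X'\to X$, every integrable $\oA$ on $X'$, and every ample
$\oH$ on $X'$.
Then $\oF$ is principal.
\end{proposition}

\begin{proof}
Fix an ample $\oH$ on $X$, and put $\omega:=c_1(\oH)$.

\emph{Step 1: the generic fiber and the Green function.}
For every smooth conjugation-invariant function $u$ on $X(\CC)$, we have
\[
 0=\oF\cdot(0,2u)\cdot\oH^{d-1}=\int_{X(\CC)}u\,c_1(\oF)\wedge\omega^{d-1}.
\]
The signed measure $c_1(\oF)\wedge\omega^{d-1}$ is conjugation-invariant, so it
vanishes.
In particular, its total mass $\deg(F_\QQ\cdot H_\QQ^{d-1})$ is zero.
Its vanishing also says that the local potentials of $c_1(\oF)$ are weakly
harmonic for $\omega$.
By Weyl's lemma, $\oF$ is therefore of $C^\infty$-type.

Taking $\oA=\oF$ gives $\oF^2\cdot\oH^{d-1}=0$, so
Theorem~\ref{thm:hodge}~(2) applies.
Subtracting a principal divisor does not affect the hypothesis, so we may assume
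$F_\QQ=0$.
Now $g$ is a harmonic function on the compact manifold $X(\CC)$, and hence is
locally constant.

\emph{Step 2: the closed fibers.}
Let $b_\pp$ be the minimum of $\mult_\Gamma F/\mult_\Gamma X_\pp$ over the
components $\Gamma$ of $X_\pp$.
It is zero for almost all $\pp$.
The vertical $\RR$-Cartier divisor $V:=F-\sum_\pp b_\pp X_\pp$ is effective, and
its support contains no entire fiber.
We claim that $V=0$.

Suppose not.
Since the fibers are connected, some component of a fiber $X_\pp$ meets
$\Supp V$ without lying in it.
Choose an integral curve $C$ in this component with the same property.
The $\RR$-Cartier divisors supported in $\Supp V$ form a rational subspace of
the space spanned by the components of $\Supp V$.
So $V$, whose coefficients are all positive, is a positive combination of
effective Cartier divisors with support $\Supp V$.
Each of these has positive degree on $C$, while fibers have degree zero on $C$.
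Hence $\deg(F|_C)=\deg(V|_C)>0$.

Let $\mu:X'\to X$ be the normalized blow-up along $C$, which is a model, and let
$\oH'$ be ample on $X'$.
The effective Cartier divisor $G:=\mu^{-1}(C)$ has pure dimension $d$ and maps
onto $C$.
Thus the generic fiber $G_\eta$ of $G\to C$ is non-empty of dimension $d-1$.
As $G$ lies over $\pp$, the projection formula gives
\begin{align*}
 \mu^*\oF\cdot(G,0)\cdot(\oH')^{d-1}
 &=\deg\bigl(\mu^*F\cdot(H')^{d-1}\cdot G\bigr)\log\sharp(O_K/\pp)\\
 &=\deg(F|_C)\,\deg_{H'}(G_\eta)\log\sharp(O_K/\pp)>0.
\end{align*}
This contradicts the hypothesis, so $V=0$.

\emph{Step 3: the base.}
By Steps 1 and 2, $\oF=\pi^*\overline\xi$ for an arithmetic $\RR$-divisor
$\overline\xi$ on $\Spec O_K$.
Taking $\oA=\oH$, we find
$0=\oF\cdot\oH^d=\adeg(\overline\xi)\deg(H_K^d)$.
So $\overline\xi$ has degree zero, and it is principal by Dirichlet's unit
theorem.
\end{proof}

\section{Strict concavity of the arithmetic volumes}\label{sec:concave}

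We return to an arbitrary normal projective arithmetic variety $X$.

\begin{proof}[Proof of Theorem~B]
If $d=0$, then $X=\Spec O_K$ and $\avol=\adeg$ on nef divisors.
In this case (1)--(3) always hold, and so does (4), by Dirichlet's unit theorem.

Let $d\geq1$.
All four conditions are unchanged on passing to a model, so we may assume that
$X$ is generically smooth.
Put $m_i:=\oD^i\cdot\oE^{d+1-i}$, so that $m_0=\avol(\oE)$ and
$m_{d+1}=\avol(\oD)$.
By Lemma~\ref{lem:KT}~(2),
\begin{equation}\label{eq:chord}
 m_i\geq\avol(\oD)^{\frac i{d+1}}\avol(\oE)^{\frac{d+1-i}{d+1}}>0
 \qquad(0\leq i\leq d+1),
\end{equation}
and $i\mapsto\log m_i$ is concave.

(1) $\Leftrightarrow$ (2): We have $\avol(\oD+\oE)=\sum_i\binom{d+1}{i}m_i$.
By the binomial theorem, (1) holds exactly when the first inequality in
\eqref{eq:chord} is an equality for all $i$.

(2) $\Leftrightarrow$ (3): A concave sequence that meets the chord joining its
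endpoints at an interior index coincides with that chord.

Conditions (2) and (4) are invariant under rescaling $\oD$ and $\oE$, so we now
assume $\avol(\oD)=\avol(\oE)=1$.

(4) $\Rightarrow$ (2): Since $\oD-\oE$ is principal, $m_i=\oD^{d+1}=1$ for all
$i$.

(2) $\Rightarrow$ (4): All the $m_i$ equal $1$, on $X$ and hence on every model.
Proposition~\ref{prop:key}, applied on each model, shows that $\oD-\oE$
satisfies the hypothesis of Proposition~\ref{prop:principal}.
Thus $\oD-\oE$ is principal.
\end{proof}

This finishes the proof of the main theorem.
The rest of the section concerns only Theorem~A.
We keep the integration used in \cite{BFJ,Ik}, but a one-sided estimate takes
the place of the derivative.
As a result, we need nothing about positive intersection numbers except their
definition:
\[
 \langle\oD^d\rangle\oP:=\sup\ \oM_1\cdots\oM_d\cdot\mu^*\oP.
\]
Here $\mu:X'\to X$ runs over the models, and $\oM_i$ over the nef arithmetic
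$\RR$-divisors on $X'$ for which $\mu^*\oD-\oM_i$ is an effective arithmetic
$\QQ$-divisor.
An arithmetic divisor is \emph{effective} if both the divisor and its Green
function are non-negative, and \emph{pseudo-effective} if its sum with every big
divisor is big.
Big divisors are pseudo-effective.

We quote the continuity of $\avol$ in the coefficients and in the Green function
\cite{Mo12}, together with the following two results.
\begin{itemize}
\item (\emph{Siu inequality} \cite[Theorem~2.2]{Yu08}):
If $\oL$ and $\oM$ are nef, then
$\avol(\oL-\oM)\geq\oL^{d+1}-(d+1)\oL^d\cdot\oM$.
\item (\emph{Fujita approximation} \cite{Ch}, \cite[Theorem~C]{Yu09}):
If $\oB$ is big and $\varepsilon>0$, then there are a model $\mu$ and a nef
$\oM$ such that $\mu^*\oB-\oM$ is an effective arithmetic $\QQ$-divisor and
$\oM^{d+1}\geq\avol(\oB)-\varepsilon$.
\end{itemize}
The references state these for smooth Hermitian line bundles, ample ones in the
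first case.
The first extends by continuity, using the approximations of \S\ref{sec:KT}.
For the second, write $\oB$ on a model as in \eqref{eq:span} with $f$ small, and
choose rational $b_j<a_j$ close to $a_j$.
Apply the cited theorem to $\sum b_j\oA_j$.
Then add the pull-back of $\sum(a_j-b_j)\oA_j$ to the nef part, and that of
$(0,f)$ to the effective part.

\begin{proof}[Proof of Theorem~A]
Put $w(t):=\avol(\oD-t\oP)$ and $\ell(t):=a^{1/d}-tv^{1/d}$.
The divisor $\oD-t\oP$ is big for $t<s$, and $s>0$ by continuity.
Fix $0\leq t<s$ and $\varepsilon>0$, and take a Fujita approximation $(\mu,\oM)$
of $\oD-t\oP$.
Then $\oM+t\mu^*\oP$ is admitted in the supremum defining $a$.
Expanding, and using Lemma~\ref{lem:KT}~(2) with $k=d$, we get
\[
 a\geq(\oM+t\mu^*\oP)^d\cdot\mu^*\oP
  \geq\bigl((\oM^d\cdot\mu^*\oP)^{1/d}+tv^{1/d}\bigr)^d.
\]
Hence $\ell(t)\geq0$ and $\oM^d\cdot\mu^*\oP\leq\ell(t)^d$.
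In particular, $s$ is finite and $\ell(s)\geq0$, which proves the first
inequality.

For $h>0$, the Siu inequality gives
\[
 w(t+h)\geq\avol(\oM-h\mu^*\oP)\geq w(t)-\varepsilon-(d+1)h\,\ell(t)^d.
\]
Let $\varepsilon\to0$, take $h=s/n$, and sum over $t=0,h,\dots,(n-1)h$.
We have $w(s)=0$, since otherwise $\oD-t\oP$ would be big for some $t>s$.
Letting $n\to\infty$, we obtain
\[
 \avol(\oD)\leq(d+1)\int_0^s\ell(t)^d\,dt
 =\frac{a^{1+1/d}-\ell(s)^{d+1}}{v^{1/d}},
\]
which is the second inequality.
\end{proof}

\end{document}
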